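\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{remarks}[equation]{Remarks}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\title[Foliated threefolds]{McQuillan's Theorem and the Second Main Theorem
for Foliated Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Second Main Theorem conjectured by Griffiths, with truncation
level one, for Zariski dense maps of rank two from $\C^p$ into a projective
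threefold which are tangent to a foliation of codimension one. The
singularities of the foliation are arbitrary. On a threefold of general type
it follows that all such tangent maps of rank two lie in finitely many
surfaces. This extends McQuillan's theorem on parabolic leaves from surfaces
to threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective threefold, $D$ a reduced divisor with
simple normal crossings, and $f:\C^p\to X$ a meromorphic map of generic rank
two with Zariski dense image. The tangent planes of $f$ define a lift to the
bundle of planes in $T_X$. Let $X_1$ be the Zariski closure of this lift.
We write $T(r,L)$ for the order function of $f$ with respect to a line bundle
$L$, put $T(r)=T(r,A)$ for a fixed very ample $A$, and write $N_1(r,D)$ for
the counting function truncated at level one. Line bundles are written
additively. The sign $\|$ means that an inequality holds for all $r$ outside
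a set of finite measure. The conjecture of Griffiths, in its truncated form
(cf.\ \cite{NW14}), predicts that for every $\epsilon>0$
\begin{equation}\label{smt}
T(r,K_X+D)\le N_1(r,D)+\epsilon T(r)\quad\|.
\end{equation}

For semi-abelian varieties such inequalities come from the study of Zariski
closures of jet lifts, where the group action is available (\cite{NW03},
\cite{NWY}). In general, jet differentials only make these closures smaller.
When $\dim X_1=\dim X$, the map is tangent to a foliation, and another
argument is needed. For entire curves on surfaces of general type it was
found by McQuillan \cite{M} (see also Brunella \cite{B}). Its main point is
that the normal bundle of the foliation has nonnegative degree along the
curve. Guo, Hou and Xie \cite{GHX1}, \cite{GHX2} have recently treated all
entire curves on surfaces. In higher dimension, Gasbarri, Pacienza and
Rousseau \cite{GPR} proved degeneracy for maps of corank one tangent to a
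foliation of codimension one, under additional hypotheses on its
singularities.

Here we prove the inequality for the normal bundle for every foliation of
codimension one on a threefold and every Zariski dense tangent map, entire
curves included (see Theorem \ref{normal}). We deduce \eqref{smt} whenever
$\dim X_1=3$ (see Theorem \ref{main}), and McQuillan's theorem for threefolds
(see Corollary \ref{degen}). We do not treat the case $\dim X_1>3$, and we do
not prove the Green--Griffiths conjecture for entire curves in threefolds.

The starting point is Cano's reduction of singularities. The new difficulty
comes from separatrices which are transcendental, and possibly divergent. On
a threefold they may contain infinitely many compact curves on which the
Nevanlinna current has mass, and the normal bundle may be negative on such
curves. We turn their transcendence into positivity by means of auxiliary
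sections.

\section{The reduced foliation}

Let $\F$ be a foliation of codimension one on $X$, given by an integrable
form $\omega\in H^0(X,\Omega^1_X\otimes N)$ without divisorial zeros. A
subvariety is \emph{tangent} if $\omega$ pulls back to zero on it. A tangent
surface is called \emph{invariant}.

\begin{theorem}[Cano \cite{C}]\label{cano}
After finitely many blow-ups of points and of smooth tangent curves, the
exceptional divisor has simple normal crossings and the following holds.
At every point there are formal coordinates and an integer $1\le\tau\le3$
such that $\omega$ is a unit times $x_1\cdots x_\tau\eta$, where either
\[
\eta=\sum_{i=1}^\tau\lambda_i\frac{dx_i}{x_i}
\qquad\text{or}\qquad
\eta=\frac{dg}{g}+\psi(g)\sum_{i=2}^\tau\lambda_i\frac{dx_i}{x_i}.
\]
Here $g=x_1^{p_1}\cdots x_l^{p_l}$ with $1\le l\le\tau$ and $p_i>0$, and
$\psi\ne0$ is a formal series with $\psi(0)=0$. No nontrivial combination
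with nonnegative integer coefficients of the $\lambda_i$ (of those with
$i>l$, in the second case) is zero. At least $\tau-1$ of the surfaces
$x_i=0$, $i\le\tau$, lie in the exceptional divisor.
\end{theorem}

Write $\eta=\sum a_i\,dx_i/x_i$. We use three consequences of these normal
forms.
\begin{enumerate}
\item[(S1)] Some $a_i$ is a unit. Each $a_i|_{x_i=0}$ is a unit times a
monomial in the other $x_j$, $j\le\tau$.
\item[(S2)] $d\eta=\theta_1\wedge\eta$, where $\theta_1$ is a logarithmic
form whose residues vanish at the point.
\item[(S3)] Every tangent formal curve through the point lies in
$x_1\cdots x_\tau=0$.
\end{enumerate}
For (S2) take $\theta_1=0$, resp.\
$\theta_1=-g\psi'(g)\sum\lambda_i\,dx_i/x_i$. For (S3) note that $\eta$ has a
nonzero residue on any other curve.

We call $(X,E)$ a \emph{reduced pair} if $X$ is obtained as in Theorem
\ref{cano} and $E$ is a finite union of invariant surfaces which contains the
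invariant exceptional ones and all those which meet the singular locus. The
latter are finite in number, since each contains a singular curve. By (S3),
$E$ has simple normal crossings. It contains the singular locus. Until
Section 5 we fix a reduced pair and put
\[
L=N-E .
\]

Let $Y\subset E$ be the set of points at which one of the surfaces $x_i=0$,
$i\le\tau$, does not lie in $E$. It is a union of smooth curves $Y_j$ of the
singular locus. Through each $p\in Y\cup(X\setminus E)$ there is exactly one
invariant formal surface $S_p=\{y=0\}$ which is not in $E$. For $p\in Y$ it
is Zariski dense in $X$, and $S_p\cap E=Y$ at $p$. Let $\cC$ be the set
consisting of the $Y_j$ and of the irreducible tangent curves
$C\not\subset E$ along which the leaf is Zariski dense. Any other tangent
curve outside $E$ lies in an invariant surface disjoint from $E$, and so it
meets neither $E$ nor a member of $\cC$.

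\begin{lemma}\label{formal}
For $C\in\cC$ and $b\ge1$ there is a coherent ideal $J_{C,b}$, cosupported on
$C$, whose completion at each $p\in C$ is $(y,h^b)$, where $h$ is a reduced
equation of $C$ in $S_p$.
\end{lemma}

\begin{proof}
For $C\subset Y$ this is the theorem of Cano and Cerveau \cite{CC} that the
formal separatrices at simple singularities glue to a formal surface along
the singular locus. For $C\not\subset E$, take the functions $u$ such that
$v_1\cdots v_ju\in I_C$ for all $j<b$ and all vector fields $v_i$ tangent to
$\F$. Then $J_{C,b+1}$ is the kernel of an $\cO_X$-linear map on $J_{C,b}$.
Hence these ideals are coherent and their definition commutes with
completion. By (S3) the branches of $C$ at $p$ lie in $S_p$. The $v_i$ are
tangent to $S_p$ and span its tangent space at the generic points of these
branches. The assertion follows.
\end{proof}

Thus along any finite union of members of $\cC$ the $S_p$ form a smooth
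formal surface, which we denote by $S$. For $C,C'\in\cC$ we have the
intersection number $C\cdot C'$ in $S$, and the degree $S\cdot C$ of the
normal bundle of $S$. For a curve $C\subset E$ not in $Y$, we let $S\cdot C$
be the sum of the intersection multiplicities of $C$ with the $S_p$,
$p\in C\cap Y$.

The next lemma rests on the dimension count familiar from algebraicity
criteria (cf.\ \cite{Bo}).

\begin{lemma}\label{aux}
Let $\cC_0\subset\cC$ be finite and $\epsilon>0$. There are positive integers
$a\le\epsilon b$ and a linear system in $|aA|$, without fixed surface, whose
members vanish on $S$ to order at least $b$ along every $C\in\cC_0$.
\end{lemma}

\begin{proof}
Let $a$ be large and $b=\lceil3a/\epsilon\rceil$. The number of linear
conditions imposed on $H^0(X,aA)$ is at most
\[
\sum_{C\in\cC_0}\sum_{j<b}h^0\bigl(C,\cO_S(aA-jC)|_C\bigr)=O(a^2).
\]
Let $\Phi$ be the fixed part of the resulting system, and $d=A^2\cdot\Phi$.
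A general projection to $\P_3$ shows that $\Phi$ imposes at least
$\binom{a+3}{3}-\binom{a-d+3}{3}$ conditions, the second term being omitted
if $d>a$. So $d$ is bounded independently of $a$, and $\Phi$ lies in a
bounded family. In particular $\Phi$ is contained in a member of a fixed
system $|a_0A|$. Since $S$ is Zariski dense, the members of $|a_0A|$ vanish
on $S$ along the curves of $\cC_0$ to order at most some $b_0$. Now replace
$\Phi$ by the system $|aA+\Phi|$, which is free for large $a$. We get a
system in $|2aA|$ without fixed surface, with order at least
$b-b_0\ge2a/\epsilon$.
\end{proof}

Locally let $x$ be an equation of $E$ and $\omega_0=\omega/x$. This is a
logarithmic form with values in $L$. A \emph{Bott form} is a meromorphic
form $\theta$ with $d\omega_0=\theta\wedge\omega_0$. Its restriction to $\F$
is unique: for $\xi$ tangent to $\F$ and $\omega_0(v)\ne0$,
\begin{equation}\label{bott}
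\theta(\xi)=d\omega_0(\xi,v)/\omega_0(v).
\end{equation}
It changes by $du/u$ when $\omega_0$ is replaced by $u\omega_0$. By (S1) it
induces a meromorphic form $\theta_S$ on $S_p$ with poles only along $Y$.
This form is closed, because $d\theta\wedge\omega_0=0$.

From now on $x=\prod x_i$ is a product of convergent coordinates. Let $k$ be
a large integer, $m=10k$, and $J=\bigcap_jJ_{Y_j,m}$. Near $p\in Y$ we take a
further convergent coordinate $z$ with $J=(z,x^m)$. Then $S_p$ is a graph
$z=\phi$ with $\phi$ divisible by $x^m$. In the next lemma all forms are
restricted to $\F$, and $O(1)$ denotes a form bounded with respect to a
smooth metric on $X$.

\begin{lemma}\label{local}
The residue of $\theta_S$ along $Y_j$ is a constant $r_j$. For large $k$ the
following holds near every $p\in E$, with a logarithmic form $\theta_1$
(along $x=0$ in {\rm(i)}, along $xz=0$ in {\rm(ii)}) whose residues vanish at
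$p$.
\begin{enumerate}
\item[(i)] If $p\notin Y$, then $\theta=\theta_1$.
\item[(ii)] If $p\in Y$, then $\theta=dz/z+\theta_1+O(1)$ on
$\{|z|\ge|x|^{4k}\}$.
\item[(iii)] If $p\in Y$, there is a meromorphic function $H$ with poles
along $E$ such that
\[
\theta=dH+\sum r_i\frac{dx_i}{x_i}+O(1)\quad\text{on }\{|z|\le|x|^k\},
\]
where $r_i$ is the residue along $S\cap\{x_i=0\}$. On this region the
functions $H$ of two charts differ by a bounded function with differential
$O(1)$.
\item[(iv)] There are constants $c_i$, depending only on the components of
$Y$, with
\[
dH=\frac{dz}{z}+\sum c_i\frac{dx_i}{x_i}+O(1)
\quad\text{on }\{|x|^{4k}\le|z|\le|x|^k\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By faithful flatness, a linear system with convergent coefficients which has
a formal solution has a convergent one. So (i) follows from (S2).

Let $p\in Y$. Formally $\omega_0$ is a unit times $y\eta$. Since $S_p$ is
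invariant,
\[
\omega_0=a\,dz+\beta,\qquad \beta=z\gamma+x^m\gamma',
\]
with convergent forms $\gamma,\gamma'$, logarithmic along $E$ and free of
$dz$. By (S1), $a|_{z=0}$ is a unit times a monomial $\prod x_i^{\nu_i}$.
The $\nu_i$ are the orders of $a|_S$ along the components of $Y$. Let $\nu$
bound them, and take $k>2\nu+1$. We shall use that $x$ times a form
logarithmic along $E$ is $O(1)$.

(ii) Multiply the formal identity given by (S2) by $z-\phi$, reduce modulo
$x^m$ and use flatness. We get
\[
z\,d\omega_0=(dz+z\theta_1)\wedge\omega_0+x^m\Xi
\]
with $\Xi$ logarithmic along $E$. If $a(p)\ne0$, put $v=\partial_z$.
Otherwise, by (S1), $\gamma(v)$ is a unit for some $v=x_i\partial_{x_i}$. In
both cases $|\omega_0(v)|\ge c|z|$ on our region. Now apply \eqref{bott} and
$|x^m/z^2|\le|x|^{2k}$.

(iii) With $v=\partial_z$, \eqref{bott} gives
$\theta=(da-\partial_za\,dz-\partial_z\beta)/a$. Let $\sigma$ be obtained by
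putting $z=0$ in the coefficients of this form. Then $\theta=\sigma+O(1)$ on
$\{|z|\le|x|^k\}$, and $\theta_S-\sigma$ is holomorphic and vanishes along
$Y$, at all points of $Y$ near $p$. Thus $d\sigma$ is holomorphic, and
$\sigma$ is closed up to a holomorphic form. As its poles have normal
crossings, integration of the Laurent series gives
\[
\sigma=dH+\sum r_i\,dx_i/x_i+(\text{a holomorphic form}),
\]
with constants $r_i$ and with $x^\nu H$ holomorphic. This also proves that
the residues of $\theta_S$ are constant. The difference of two functions $H$
is holomorphic on $S$. Hence it has the form $u+zu'/x^\nu$ with $u,u'$
holomorphic. Since $dz=-\beta/a$ on $\F$, this function and its differential
are bounded on $\{|z|\le|x|^k\}$.

(iv) Here $dz/z=-\gamma/a+O(1)=\sigma-\sum\nu_i\,dx_i/x_i+O(1)$.
\end{proof}

\begin{lemma}\label{degrees}
There is a constant $\kappa$ such that the following holds.
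\begin{enumerate}
\item[(i)] $L\cdot C\ge S\cdot C$ if $C\in\cC$ or $C\subset E$. For any other
tangent curve, $L\cdot C=0$.
\item[(ii)] $L\cdot C=\sum_j(\Re r_j)\,Y_j\cdot C$ for $C\in\cC$.
\item[(iii)] $S\cdot C-C\cdot C\le\kappa\,A\cdot C$ for $C\in\cC$,
$C\not\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The residue of $\omega_0/y$ along a component of $E+S$ containing $C$ is
a section of $L-S$ on $C$. For some component it is nonzero, by (S1) at a
general point of $C$. On the other tangent curves $\theta$ defines a
holomorphic connection on $L$.

(ii) This is the Camacho--Sad formula \cite{CS} on $S$. If $C\not\subset Y$,
it is the residue theorem for the meromorphic connection $\theta$ on $L|_C$.
Let $C\subset Y$. The cocycle of logarithmic differentials which represents
$c_1(L)-\sum r_jc_1(\cO_S(Y_j))$ in $H^1(C,\Omega^1_C)$ is, up to a
coboundary, the differential of the holomorphic cocycle formed by the
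differences of the functions $H|_S$. But
$d:H^1(C,\cO_C)\to H^1(C,\Omega_C^1)$ is zero. Now take real parts.

(iii) Choose $\kappa'$ such that $\kappa'A-L$ is ample and the tangent sheaf
of $\F$ twisted by $\kappa'A$ is globally generated. Then
$S\cdot C\le\kappa'A\cdot C$ by (i). Some twisted vector field tangent to
$\F$ is not tangent to $C$. It gives a nonzero map
$\cO_S(-C)|_C\to\cO_C(\kappa'A)$, so $-C\cdot C\le\kappa'A\cdot C$.
\end{proof}

\section{The diffuse case}

A positive current $T$ of bidimension $(1,1)$ is \emph{directed} if
$\omega\wedge T=0$. In this section $T$ is closed, positive and directed, and
has no mass on $E$ or on any curve. We are going to prove $L\cdot T\ge0$. If
$E$ is empty, this is Bott's vanishing theorem (take $\chi=1$ in
\eqref{degree} below), so we assume $E\ne\emptyset$.

Fix a metric on $A$ with positive curvature $\alpha$, normalized by
$i\partial\bar\partial(-\log\|P\|^2)=a\alpha$ outside the zeros of a section
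$P$ of $aA$. Let $s_i$, $i\ge1$, be sections defining the components of $E$,
and put
\[
\ell_i=-\log\|s_i\|^2\ge1,\qquad \Lambda=\sum_{i\ge1}\ell_i .
\]
Call a continuous function $\ell:X\to[1,\infty]$ \emph{admissible} if it is
smooth where finite, and $\ell\le C\Lambda$ and
$i\partial\bar\partial\ell\le C\alpha$ on $X\setminus E$ for some $C$. Fix a
finite family $(\ell_j)$ of admissible functions containing the $\ell_i$.

\begin{lemma}\label{energy}
For admissible $\ell$, the measure
$(C\alpha-i\partial\bar\partial\ell)\wedge T$ has finite mass on
$X\setminus E$, and
$\int_{\{\Lambda\le R\}}i\partial\ell\wedge\bar\partial\ell\wedge T=O(R)$.
\end{lemma}

\begin{proof}
Take a smooth convex function $F$ which vanishes on $[2R,\infty)$, with
$-1\le F'\le0$ on $[0,\infty)$ and $F''\ge1/2R$ on $[0,R]$. Then $F(\ell)$ is
smooth on $X$. As $T$ is closed,
\[
\int F''\,i\partial\ell\wedge\bar\partial\ell\wedge T
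+\int|F'|\,(C\alpha-i\partial\bar\partial\ell)\wedge T
=C\int|F'|\,\alpha\wedge T .
\]
The right side is bounded, and $|F'|\ge1/4$ on $[0,R/2]$.
\end{proof}

Give $X\setminus E$ the metric
$C\alpha-\sum_ji\partial\bar\partial\ell_j\ge\alpha$, with $C$ large. By the
lemma, $T$ is represented by a \emph{finite} measure $\mu$ on the unit
vectors $\xi$ tangent to $\F$. For $(1,0)$-forms $\sigma,\sigma'$ we regard
\[
(\sigma,\sigma')=\Re\,\sigma(\xi)\overline{\sigma'(\xi)},\qquad
|\sigma|=|\sigma(\xi)|
\]
as functions of $\xi$. Let $\dv\sigma$ be the function which corresponds in
the same way to $\Re(-i\bar\partial\sigma)\wedge T$, and put
$\Delta u=\dv\partial u$. Integrals are taken with respect to $\mu$, and
$O(1)$ now means bounded as a function of $\xi$. For real $u,v$ we have
\begin{equation}\label{rules}
\dv(u\sigma)=u\dv\sigma+(\sigma,\partial u),\qquad \dv(i\partial u)=0,\qquad
(i\partial u,\partial v)=-(i\partial v,\partial u).
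\end{equation}
Since $T$ is closed, $\int\dv\sigma=0$ if $\sigma$ has compact support in
$X\setminus E$. Put
\[
W=1+\sum_j|\partial\ell_j|^2,\qquad
\delta_j=\partial\ell_j-\frac{\ell_j}{\Lambda}\,\partial\Lambda,\qquad
|\delta|^2=\sum_j|\delta_j|^2 .
\]
By Lemma \ref{energy},
\begin{equation}\label{growth}
\int_{\{\Lambda\le R\}}W=O(R),\qquad
\int_{\{\Lambda\le R\}}\frac W\Lambda=O(\log R),\qquad
\int\frac{W}{\Lambda^2}<\infty .
\end{equation}
The following variant of Lelong's monotonicity formula says that $T$ is
asymptotically a cone in the variables $\ell_j$.

\begin{lemma}\label{cone}
The function $|\delta|^2/\Lambda$ is integrable.
\end{lemma}

\begin{proof}
We have $\Delta(\ell_j^2/\Lambda)=2|\delta_j|^2/\Lambda+O(1)$ and
$|\partial(\ell_j^2/\Lambda)|\le CW^{1/2}$. Fix a smooth decreasing function
$\zeta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
Integration by parts and \eqref{growth} show that
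$\int\zeta(\Lambda/R)\,\Delta(\ell_j^2/\Lambda)$ is bounded as $R\to\infty$.
\end{proof}

Put $\chi_n=\zeta(n^{-1}\log\Lambda)$. Then
$\partial\chi_n=-w_n\partial\Lambda$, where $0\le w_n\le C/(n\Lambda)$ and
$w_n$ is supported in $\{e^n\le\Lambda\le e^{2n}\}$. So $\int w_nW=O(1)$ and
$\int w_n(1+|\delta|^2)\to0$. Put $\mu_n=w_n|\partial\Lambda|^2\mu$. By the
Cauchy--Schwarz inequality, if $\sigma=\sum a_j\partial\ell_j+O(1)$ with
bounded complex functions $a_j$ on $X\setminus E$, then
\begin{equation}\label{flux}
\int(\sigma,\partial\chi_n)
=-\int\Re\Bigl(\sum_ja_j\frac{\ell_j}{\Lambda}\Bigr)d\mu_n+o(1).
\end{equation}

We now choose the family. Given $\epsilon>0$, take $a\le\epsilon b$ and a
linear system as in Lemma \ref{aux} for the components of $Y$. Two general
members meet in a curve, so there is a member $\{P=0\}$ on which $T$ has no
mass. Fix $k\ge b$ as in Lemma \ref{local}. Up to additive constants, let
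\[
\ell_0=-\log\sum\|P_\iota\|^2,\qquad
\ell_P=-\log\bigl(\|P\|^2+te^{-b\Lambda}\bigr),
\]
where the $P_\iota$ generate $J$ twisted by a multiple of $A$, and $t>0$ is
small. These functions are admissible, and we add them to the $\ell_i$. Put
\[
\rho=\rho_0(\ell_0/\Lambda)\bigl(1-\zeta(\Lambda/R_0)\bigr),
\]
where $\rho_0$ is smooth with values in $[0,1]$, vanishes on $(-\infty,2k]$
and equals $1$ on $[3k,\infty)$. Near $Y$ we have
$\ell_0=-\log(|z|^2+|x|^{2m})+O(1)$ and $\Lambda=-\log|x|^2+O(1)$. Hence, for
$R_0$ large, $\rho$ is supported in finitely many charts around $Y$, inside
$\{|z|\le|x|^k\}$. Moreover, near $Y$ the function $1-\rho$ is supported in
$\{|z|\ge|x|^{4k}\}$, where $dz/z=-\partial\ell_0+O(1)$.

\begin{lemma}\label{deep}
$\limsup_n\int\rho\,d\mu_n\le2\epsilon\int\alpha\wedge T$.
\end{lemma}

\begin{proof}
Since $P\in(z,x^b)$, we have $\ell_P\ge b\Lambda-O(1)$ on the support of
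$\rho$. By \eqref{flux},
\[
b\int\rho\,d\mu_n\le-\int(\partial\ell_P,\partial\chi_n)+o(1)
=\int\chi_n\Delta\ell_P+o(1).
\]
On the other hand,
\[
i\partial\bar\partial\ell_P\le
\Bigl(a+Cb\,\frac{te^{-b\Lambda}}{\|P\|^2+te^{-b\Lambda}}\Bigr)\alpha .
\]
As $T$ has no mass on $\{P=0\}$, the integral of the right side against $T$
is at most $2a\int\alpha\wedge T$ if $t$ is small enough.
\end{proof}

Glue the functions $\Im H$ of Lemma \ref{local} by a partition of unity to a
real function $h$. On the support of $\rho$ we have $2i\partial h=dH+O(1)$.
The next lemma disposes of the irregular part of the Bott form, which occurs
at saddle-nodes.

\begin{lemma}\label{irregular}
$\int\rho\,(2i\partial h,\partial\chi_n)\to0$.
\end{lemma}

\begin{proof}
By \eqref{rules}, $\dv(2i\rho\,\partial h)=-\dv(2ih\,\partial\rho)$. So it
suffices to show that $\int(2ih\,\partial\rho,\partial\chi_n)\to0$. All forms
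below are supported in the support of $\partial\rho$. In the estimates we may
disregard a compact subset of $X\setminus E$. Then $\rho$ is a homogeneous
function of degree zero of the $\ell_j$, and
$|\partial\rho|\le C|\delta|/\Lambda$.

By Lemma \ref{local} (iv) there is a complex function $g$ with
\[
2i\partial h=\partial g+O(1),
\]
which in each chart is a linear combination of the $\ell_j$ with constant
coefficients plus a smooth function. Indeed, take $g=-\ell_0-\sum c_i\ell_i$,
where $c_i$ is extended to a smooth function on $X$ which is locally constant
near the smooth curve $S\cap\{s_i=0\}$. In particular
$|\partial h|\le CW^{1/2}$.

Write $\equiv$ for equality up to an integrable function. By \eqref{growth},
$\Delta\rho\equiv0$. Since $\ell_j\rho$ is homogeneous of degree one, its
Hessian in the variables $\ell_j$ has size $O(1/\Lambda)$ and kills the
radial direction. So $\Delta(\ell_j\rho)=O(1+|\delta|^2/\Lambda)\equiv0$ by
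Lemma \ref{cone}. This means that
$\dv(\ell_j\partial\rho)\equiv-(\partial\ell_j,\partial\rho)$. Together with
\eqref{rules} we get
\[
\dv(g\,\partial\rho)\equiv-(\partial g,\partial\rho),\qquad
\dv(2ih\,\partial\rho)=-(2i\partial h,\partial\rho).
\]
Therefore $\Pi=(2ih-g)\partial\rho$ has integrable divergence. Since
$|g\,\partial\rho|\le C|\delta|$, we have
$\int(g\,\partial\rho,\partial\chi_n)\to0$. Also
$\int(\Pi,\partial\chi_n)\to-\int\dv\Pi$. It remains to see that
$\int\dv\Pi=0$.

For this we use the cut-off functions
$\chi_n'=\zeta\bigl(n^{-1}\log(\Lambda+\sqrt{1+h^2})\bigr)$. We have
\[
|\partial\chi_n'|\le\frac{CW^{1/2}}{n(\Lambda+|h|)},\qquad
|\Pi|\le C(\Lambda+|h|)\frac{|\delta|}{\Lambda}.
\]
Hence, by \eqref{growth} and Lemma \ref{cone},
\[
\Bigl|\int\chi_n'\dv\Pi\Bigr|
\le\frac Cn\Bigl(\int_{\{\Lambda\le e^{2n}\}}\frac W\Lambda\Bigr)^{1/2}
\Bigl(\int\frac{|\delta|^2}{\Lambda}\Bigr)^{1/2}=O(n^{-1/2}).\qedhere
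\]
\end{proof}

\begin{proposition}\label{diffuse}
If a closed positive directed current $T$ has no mass on $E$ or on any curve,
then $L\cdot T\ge0$.
\end{proposition}

\begin{proof}
Let $e^{-u}$ be a smooth metric on $L$, written in local frames. The forms
$\theta-\partial u$ agree on $\F$. Extend them to a smooth $(1,0)$-form
$\vartheta$ on $X\setminus E$. Locally $\vartheta+\partial u$ is a
holomorphic form plus a multiple of $\omega$. Since $T$ is directed, for
every $\chi$ with compact support in $X\setminus E$ we get
\begin{equation}\label{degree}
2\pi\int\chi\,c_1(L)\wedge T=-\int\chi\dv\vartheta
=\int(\vartheta,\partial\chi).
\end{equation}
Take $\chi=\chi_n$, and split $\vartheta=(1-\rho)\vartheta+\rho\vartheta$.

By Lemma \ref{local} (i), (ii) and the compactness of $E$, for every
$\epsilon'>0$ we have
$(1-\rho)|\vartheta+\partial\ell_0|\le\epsilon'W^{1/2}+C_{\epsilon'}$. So
\eqref{flux} gives
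\[
\int(1-\rho)(\vartheta,\partial\chi_n)
=\int(1-\rho)\frac{\ell_0}{\Lambda}\,d\mu_n+o(1)\ge o(1).
\]
By Lemma \ref{local} (iii), Lemma \ref{irregular} and \eqref{flux},
\[
\int\rho\,(\vartheta,\partial\chi_n)\ge-\max_j|r_j|\int\rho\,d\mu_n+o(1).
\]
Lemma \ref{deep} now yields
$2\pi L\cdot T\ge-2\epsilon\max|r_j|\int\alpha\wedge T$. The $r_j$ do not
depend on $\epsilon$, and the assertion follows.
\end{proof}

\section{The general case}

The bundle $L$ may be negative on curves of $\cC$. We correct this by
subtracting an effective divisor on a blow-up. The correction works on any
prescribed finite set of curves, and the loss elsewhere is bounded by the
constant $\kappa$ of Lemma \ref{degrees}.

\begin{lemma}\label{correct}
Let $\epsilon>0$, and let $\cC_0\subset\cC$ be a finite set containing the
$Y_j$. There are a finite set $\cC_1\subset\cC\setminus\cC_0$, a birational
morphism $\pi:X'\to X$, a reduced pair $(X',E')$ with bundle $L'=N'-E'$, and
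an effective $\Q$-divisor $Z$, such that $M=\pi^*L-Z$ has the following
properties.
\begin{enumerate}
\item[(i)] Every exceptional divisor is mapped to a point or to a tangent
curve.
\item[(ii)] $M-L'$ is an effective $\Q$-divisor supported on $E'$ and the
exceptional divisors.
\item[(iii)] Let $C'\subset X'$ be an irreducible curve whose image is a
point or a tangent curve. Then $M\cdot C'\ge-\epsilon\,\pi^*A\cdot C'$ if
$\pi(C')\notin\cC_1$, and $M\cdot C'\ge-(\epsilon+\kappa)\,\pi^*A\cdot C'$
otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $K\ge2+\max|r_j|$. Take a linear system as in Lemma \ref{aux}
for $\cC_0$, with $Ka/b\le\epsilon/2$. Let $\cC_1$ be the set of its base
curves which belong to $\cC\setminus\cC_0$. Let $B_j$ be the members of
$\cC_0\cup\cC_1$, let $B$ be their union, and let $n_j$ be the order on $S$
along $B_j$ of a general member $P$. Put $r_j=0$ if $B_j\not\subset Y$. For a
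given $C\in\cC$, a general $P$ defines a section of $aA-\sum n_jB_j$ on $S$
which is not zero on $C$. Thus $\sum n_jB_j\cdot C\le aA\cdot C$.

Put $c_j=Kn_j/b+\Re r_j$, where each nonzero $\Re r_j$ is replaced by a
nearby rational number. Then $c_j\ge0$, and $c_j\ge1$ if $B_j\in\cC_0$. The
numbers $|Y_j\cdot C|/A\cdot C$ are bounded, because
$Y_j\cdot C\le E\cdot C$ for $C\not\subset E$. So Lemma \ref{degrees} (ii)
gives
\begin{equation}\label{nefS}
L\cdot C-\sum_jc_jB_j\cdot C\ge-\epsilon A\cdot C\qquad
\text{for all }C\in\cC .
\end{equation}

Let $q$ be a common denominator of the $c_j$. The ideal
\[
\mathfrak a=(y^q)+\prod_jI_{B_j}^{\,qc_j}
\]
contains a power of $I_B$, so it is algebraic. Principalize $\mathfrak a$ and
the $I_{B_j}$ by blow-ups over $B$, and then apply Theorem \ref{cano}. This
gives $\pi$, and (i) holds. Let $E'$ contain the strict transform of $E$.
Write $\mathfrak a\cO_{X'}=\cO(-qZ)$ and $I_{B_j}\cO_{X'}=\cO(-B_j')$. Along
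$\pi^{-1}(B)$ the formal $\Q$-divisors
\[
\pi^*S-Z\qquad\text{and}\qquad\sum c_jB_j'-Z
\]
are effective and have disjoint supports.

(ii) Let $G$ be an exceptional prime divisor. At a point of $\pi(G)$ the form
$\omega_0$ is a unit times $y\eta$, with $y=1$ at points of $E\setminus Y$.
The form $\pi^*\eta$ has at most a logarithmic pole along $G$. It has no pole
unless $G$ is invariant. Hence $\pi^*\omega_0$, as a form with logarithmic
poles along $E'$, vanishes along $G$ to order at least
$\operatorname{ord}_Gy\ge\operatorname{ord}_GZ$. This proves (ii).

(iii) If $\pi(C')$ is a point, then $M\cdot C'=-Z\cdot C'\ge0$. Otherwise let
$C=\pi(C')$, and let $d$ be the degree of $C'\to C$. If $C\notin\cC$ and
$C\not\subset E$, then $C$ is disjoint from $B$ and $M\cdot C'=0$. In the
remaining cases, if $C'$ is not in the support of $\pi^*S-Z$, then Lemma
\ref{degrees} (i) gives
\[
M\cdot C'\ge(\pi^*S-Z)\cdot C'\ge0 .
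\]

Suppose finally that $C'$ lies in this support. Then $C\in\cC$, and
$Z=\sum c_jB_j'$ near $C'$. If $B_j\ne C$, then
$B_j'\cdot C'=d\,B_j\cdot C$, since $y$ vanishes on $C$. If $B_j=C$, then
$\cO(-B_j')|_{C'}$ is a quotient of the pull-back of the middle term of
\[
0\to\cO(-S)|_C\to I_C/I_C^2\to\cO_S(-C)|_C\to0 .
\]
If the first term maps to zero in this quotient, then
$B_j'\cdot C'=d\,C\cdot C$. This is the case when $c_j\ge1$, for then
$\pi^*S-B_j'\ge\pi^*S-Z$ near $C'$. Otherwise $c_j<1$, so that $C\in\cC_1$,
and
\[
B_j'\cdot C'\le d\,S\cdot C\le d\,(C\cdot C+\kappa A\cdot C)
\]
by Lemma \ref{degrees} (iii). Now (iii) follows from \eqref{nefS}.
\end{proof}

Let $f:\C^p\to X$ be a Zariski dense meromorphic map with $f^*\omega=0$. Its
rank is one or two, so it is not rational, and $\log r=o(T(r))$. Call $r$
\emph{good} if $T(r')\le2T(r)$ for $r'=r+1/T(r)$. By Borel's lemma all $r$
outside a set of finite measure are good. The next lemma is McQuillan's
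construction \cite{M}. For a form $\beta$ of degree two, let $T(r,\beta)$ be
the average, over the lines through $0\in\C^p$, of
$\int_1^r\frac{dt}{t}\int_{\{|w|<t\}}f^*\beta$, where $w$ is a unit
coordinate on the line.

\begin{lemma}\label{current}
Let $X'\to X$ be a birational morphism of smooth projective threefolds. Every
sequence of good radii tending to infinity has a subsequence along which the
currents $T(r,\cdot)/T(r)$ of the lift of $f$ converge. The limit $T'$ is
closed, positive and directed, and $Z\cdot T'\ge0$ for every effective
divisor $Z$.
\end{lemma}

\begin{proof}
The First Main Theorem gives $T(r,Z)\ge-O(1)$. Since the pull-back of $A$ is
big, this also bounds the masses. It remains to prove closedness. For a
smooth one-form $\beta$, Stokes' formula and the Cauchy--Schwarz inequality
with weight $\log(r'/t)$ give
\[
|T(r,d\beta)|^2\le C\,T(r')\int_1^r\frac{dt}{t\log(r'/t)}
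\le C\,T(r)\log\bigl(rT(r)\bigr)=o\bigl(T(r)^2\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{normal}
Let $(X,E)$ be a reduced pair for a foliation of codimension one with normal
bundle $N$ on a projective threefold. Let $f:\C^p\to X$, $p\ge1$, be a
Zariski dense meromorphic map tangent to the foliation. Then for every
$\epsilon>0$
\[
T(r,N-E)\ge-\epsilon T(r)\quad\|.
\]
\end{theorem}

\begin{proof}
It suffices to prove $L\cdot T\ge0$ for every limit $T$ on $X$ along good
radii. We have $A\cdot T=1$. At most countably many curves carry mass of $T$.
Given $\epsilon>0$, choose a finite $\cC_0\subset\cC$, containing the $Y_j$,
such that the other members of $\cC$ contribute at most $\epsilon$ to
$A\cdot T$. Apply Lemma \ref{correct}. Along a subsequence, Lemma
\ref{current} gives $T'$ on $X'$ with $\pi_*T'=T$, and
\[
L\cdot T=M\cdot T'+Z\cdot T'\ge M\cdot T'.
\]

By the theorems of Siu and of Skoda and El Mir (see \cite{D}, Chapter III),
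\[
T'=\sum_{C'}a_{C'}[C']+\sum_GT_G+T_0
\]
with closed positive directed summands. Here $G$ runs over the components of
$E'$ and the exceptional divisors, $T_G$ is supported on $G$ and has no mass
on curves, and $T_0$ has no mass on curves or on any $G$.

Lemma \ref{correct} (ii) and Proposition \ref{diffuse}, applied to
$(X',E')$, give $M\cdot T_0\ge L'\cdot T_0\ge0$. The curves $C'$ are tangent,
so Lemma \ref{correct} (iii) applies to them. It also applies to every curve
in a surface $G$. The current $T_G$ is a closed positive $(1,1)$-current
without divisorial part on the smooth surface $G$, so its class is nef. This
class is therefore a limit of positive multiples of general very ample curves
of $G$. Such curves are not mapped onto a member of $\cC_1$ unless $G$ is.
The summands mapped onto members of $\cC_1$ contribute at most $\epsilon$ to
$\pi^*A\cdot T'=1$. Adding up, we obtain
$M\cdot T'\ge-\epsilon-\kappa\epsilon$. As $\kappa$ does not depend on
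$\epsilon$, the theorem follows.
\end{proof}

\begin{remarks}\rm\null\
\begin{enumerate}
\item The pull-back of the conormal bundle under a blow-up injects into the
new conormal bundle. So $T(r,N)\ge-\epsilon T(r)\ \|$ holds on every smooth
model, whatever the singularities of the foliation.
\item Dimension three is used in Theorem \ref{cano}, and also in Lemma
\ref{correct}, where a linear system without fixed surface has only finitely
many base curves.
\end{enumerate}
\end{remarks}

\section{Consequences}

\begin{theorem}\label{main}
Let $X$ be a smooth projective threefold, $D$ a reduced divisor with simple
normal crossings, and $f:\C^p\to X$ a Zariski dense meromorphic map of
generic rank two. Assume that the Zariski closure $X_1$ of its tangent planes
has dimension three. This holds in particular if $f$ is tangent to a singular
holomorphic foliation or web of codimension one. Then for every $\epsilon>0$
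\[
T(r,K_X+D)\le N_1(r,D)+\epsilon T(r)\quad\|.
\]
\end{theorem}

\begin{proof}
The projection $X_1\to X$ is generically finite, so the tautological plane
defines a rational field of planes $\ker\omega$ on $X_1$. The lift of $f$ is
tangent to it, has rank two and is Zariski dense. Hence
$\omega\wedge d\omega=0$, and we have a foliation. Choose a smooth model
$\pi:X'\to X$ of $X_1$ on which $\omega$ generates a subbundle in
\[
0\to\mathcal L\to\pi^*\Omega^1_X(\log D)\to\mathcal Q\to0 .
\]
By Theorem \ref{cano} we may assume that $(X',E')$ is a reduced pair, with
$E'$ containing the invariant components of $\pi^{-1}(D)$. Local sections of
$\mathcal L$ give logarithmic forms on $X'$ which define the foliation, so
their poles lie in $E'$. Thus $\mathcal L$ injects into $E'-N'$. The order
functions of ample bundles on $X$ and on $X'$ are comparable. By Theorem
\ref{normal} and the First Main Theorem,
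\[
T(r,\mathcal L)\le\epsilon T(r)\quad\|.
\]

Choose linear coordinates on $\C^p$ with
$\partial_1f\wedge\partial_2f\not\equiv0$. This bivector is a meromorphic
section of the pull-back of the subbundle $\det\mathcal Q^*$ of
$\pi^*\bigwedge^2T_X(-\log D)$. It has at most simple poles along
$f^{-1}(D)$, because logarithmic two-forms pull back to logarithmic
two-forms. By the lemma on logarithmic derivatives (\cite{V}, \cite{NW14}),
the mean of $\log^+$ of its norm on the sphere of radius $r$ is
$O(\log(rT(r)))\ \|$. Jensen's formula gives
\[
T(r,\det\mathcal Q)\le N_1(r,D)+O\bigl(\log(rT(r))\bigr)\quad\|.
\]
Since $\pi^*(K_X+D)=\mathcal L+\det\mathcal Q$ and $\log r=o(T(r))$, the
theorem follows.
\end{proof}

\begin{corollary}\label{degen}
Let $\F$ be a singular holomorphic foliation of codimension one on a smooth
projective threefold $X$.
\begin{enumerate}
\item[(i)] If $D$ has simple normal crossings and $K_X+D$ is big, then no
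holomorphic map $\C^p\to X\setminus D$ of rank two tangent to $\F$ is Zariski
dense.
\item[(ii)] If $X$ is of general type, then finitely many algebraic surfaces
contain the images of all meromorphic maps $\C^p\to X$ of rank two tangent to
$\F$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $K_X+D$ is big, a Zariski dense map satisfies $T(r,K_X+D)\ge cT(r)-O(1)$
with $c>0$. If $N_1(r,D)=0$, this contradicts Theorem \ref{main}. This proves
(i), and shows in case (ii) that the Zariski closure of each image is an
invariant surface. It is not of general type, by the theorem of Kobayashi and
Ochiai \cite{KO}. By the theorem of Jouanolou and Ghys \cite{G}, either $\F$
has only finitely many invariant surfaces, or it has a rational first
integral. In the second case the invariant surfaces are components of its
fibres. Since $K_X$ is big, all but finitely many of them are of general
type.
\end{proof}

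Theorem \ref{normal} also applies to entire curves. Since the canonical
bundle of $\F$ is $K_\F=K_X+N$, every Zariski dense entire curve tangent to a
foliation of codimension one on a smooth projective threefold satisfies
$T(r,K_X)\le T(r,K_\F)+\epsilon T(r)\ \|$.

\end{document}
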